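\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\gl}{\underline{g}}
\newcommand{\gu}{\overline{g}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\vol}{\mathrm{vol}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Growth Rates of Unimodular Trees\\ with Infinitely Many Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ab\'ert, Fraczyk and Hayes asked whether a unimodular random tree with bounded degrees and infinitely many ends must have an exponential growth rate. This work gives a negative answer, even for trees without leaves, and determines exactly how far apart the lower and upper rates can be. For each degree bound, all possible triples formed by the branching number, the lower growth and the upper growth are found. In particular, the upper growth is always less than the square of the branching number. It is also shown that an ergodic tree of this kind does have a growth rate, equal to its branching number, once an arbitrarily small fraction of its vertices is left uncounted. The proofs rest on sparse equivariant coverings and on versions, at the exponential scale, of the unimodular Frostman and Billingsley lemmas. The same method shows that the volume growth rate exists for unimodular simply connected manifolds with curvature between $-4$ and $-1$.
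\end{abstract}

\section{Introduction}

In a transitive graph, the volume of balls is submultiplicative, and hence has an exponential growth rate. Unimodular random graphs are homogeneous only in a statistical sense, and Kaimanovich asked in 2011 whether this is enough for the rate to exist. Tim\'ar~\cite{Ti} gave a counterexample, which is a one-ended tree. Ab\'ert, Fraczyk and Hayes~\cite{AFH} then proved that a unimodular tree with degrees at most $q+1$ has a growth rate as soon as its upper growth exceeds $\sqrt q$. Two-ended trees have growth $1$. The remaining case is Question~1 of~\cite{AFH}: \emph{does the growth rate exist for every unimodular tree with bounded degrees and infinitely many ends?} These are precisely the non-hyperfinite trees. Mester and Tim\'ar~\cite{MT} have since found non-hyperfinite examples without a growth rate among general graphs, which leaves the question on trees open.

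The present paper answers this question and finds the sharp inequality that replaces the existence of the rate. The approach comes from the dimension theory of Baccelli, Haji-Mirsadeghi and Khezeli~\cite{BHK}. Their idea is to measure an infinite equivariant covering by an expectation at the root, and to compare such coverings with the volume of balls by mass transport. This leads to unimodular forms of the mass distribution principle and of the lemmas of Frostman and Billingsley. Their theory is developed for polynomial growth, where the trees considered here are simply infinite dimensional. It cannot be quoted at the exponential scale, because its comparisons double the radii of balls. Here, a sparse random covering is used instead to join long paths end to end with almost no loss of length.

\subsection{Summary of the Main Results}

Let $N_n(v)$ be the closed ball of radius $n$ centered at $v$. For a subset $A$ of a rooted tree $(T,o)$, or of a pointed discrete metric space, let
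\[
\gl(A):=\liminf_{n\to\infty}\frac1n\log\#(A\cap N_n(o)),\qquad
\gu(A):=\limsup_{n\to\infty}\frac1n\log\#(A\cap N_n(o)).
\]
Let $h(T):=\log\br(T)$, where $\br(T)$ is the branching number. This is the Hausdorff dimension of the space of ends. None of these quantities depends on $o$. For $L>0$ and $t\ge0$, define
\[
\Phi_L(t):=
\begin{cases}
\dfrac{2tL}{2t+L}, & t\le L/2,\\[2mm]
t, & t\ge L/2.
\end{cases}
\]
This function is continuous and increasing.

\begin{theorem}[Possible Growth Rates]\label{thm:main}
Let $q\ge2$ be an integer and $L:=\log q$.
\begin{enumerate}[(i)]
\item If $[\bs T,\bs o]$ is a unimodular tree with degrees at most $q+1$ and infinitely many ends, then almost surely,
\[
0<h(\bs T)\le\gl(\bs T)\le\gu(\bs T)\le\Phi_L(h(\bs T)).
\]
\item Conversely, assume $0<\alpha\le\beta\le\gamma\le\Phi_L(\alpha)$ and $\alpha\le L$. Then there is such a tree, without leaves, for which almost surely
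\[
h(\bs T)=\alpha,\qquad \gl(\bs T)=\beta,\qquad \gu(\bs T)=\gamma.
\]
\end{enumerate}
\end{theorem}

Since $\Phi_L(\alpha)>\alpha$ for $0<\alpha<L/2$, the answer to the question of~\cite{AFH} is negative. For example, there is a unimodular tree with degrees $2$ and $3$ in which $(\#N_n(\bs o))^{1/n}$ has lower limit $2^{1/4}$ and upper limit $2^{1/3}$. A second example (Proposition~\ref{prop:decor}) shows that attaching finite trees can destroy a growth rate that exists.

One has $\Phi_L(t)<2t$ for $t>0$, and $\Phi_L(t)<L/2$ for $t<L/2$. So part (i) has the following consequence.

\begin{corollary}\label{cor:threshold}
In the setting of Theorem~\ref{thm:main}(i), one has $\gu(\bs T)<2h(\bs T)$ a.s. Moreover, $\gl(\bs T)=\gu(\bs T)=h(\bs T)$ a.s. on the event $\gu(\bs T)\ge\frac12\log q$.
\end{corollary}

For trees with infinitely many ends, this strengthens the theorem of~\cite{AFH} in two ways. It includes the threshold itself, and it identifies the growth with the branching number. The next result shows that, below the threshold, the oscillation is caused by rare vertices.

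\begin{theorem}[Growth of Equivariant Subsets]\label{thm:subsets}
Let $[\bs T,\bs o]$ be a unimodular tree with bounded degrees and infinitely many ends.
\begin{enumerate}[(i)]
\item Every equivariant subset $\bs A$ satisfies $\gl(\bs A)\ge h(\bs T)$ a.s. on the event $\bs A\neq\emptyset$.
\item If $[\bs T,\bs o]$ is ergodic and $\epsilon>0$, then there is an equivariant subset $\bs A$ such that $\Prob{\bs o\in\bs A}>1-\epsilon$ and $\gl(\bs A)=\gu(\bs A)=h(\bs T)$ a.s.
\end{enumerate}
\end{theorem}

The method is not limited to trees. For a Riemannian manifold $M$, define $\gl(M)$ and $\gu(M)$ by using the volume of balls.

\begin{theorem}[Negatively Curved Manifolds]\label{thm:manifold}
Let $[\bs M,\bs o]$ be a unimodular random Riemannian manifold of dimension $k+1\ge2$ which is complete, simply connected and has sectional curvatures in $[-b^2,-1]$. Then almost surely,
\[
k\le\gl(\bs M)\le\gu(\bs M)\le\Phi_{kb}(\gl(\bs M)).
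\]
In particular, if $b\le2$, then the volume growth rate exists a.s.
\end{theorem}

A conjecture of Ab\'ert, recorded in~\cite{MT}, predicts the existence of the growth rate for unimodular surfaces of bounded negative curvature. Theorem~\ref{thm:manifold} proves it in the simply connected quarter-pinched case, in every dimension.

\subsection{Organization of the Material}

Section~\ref{sec:tools} recalls the framework and proves two lemmas on equivariant graphs. Section~\ref{sec:mdp} contains the mass distribution principle from which $\Phi_L$ arises. Section~\ref{sec:frostman} establishes the Frostman lemma for trees and deduces Theorems~\ref{thm:main}(i) and~\ref{thm:subsets}. The examples of Theorem~\ref{thm:main}(ii) are built in Section~\ref{sec:examples}. Manifolds are treated in Section~\ref{sec:manifolds}, and Section~\ref{sec:problems} lists two problems.

\section{Equivariant Graphs and Sparse Coverings}\label{sec:tools}

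\subsection{Notation and Definitions}

The terminology is that of~\cite{BHK}, and random objects are written in bold. A \textbf{discrete space} is a metric space in which every ball is finite. Its metric is denoted by $d$. A random pointed discrete space $[\bs X,\bs o]$, possibly with marks on points and on pairs of points, is \textbf{unimodular} if it satisfies the mass transport principle
\[
\E{\sum_{v\in\bs X}f(\bs X,\bs o,v)}=\E{\sum_{v\in\bs X}f(\bs X,v,\bs o)}
\]
for all measurable $f\ge0$ that are invariant under isomorphisms. It is \textbf{ergodic} if its distribution is extremal among unimodular distributions. A random subset of $\bs X$, or a random graph on $\bs X$, is \textbf{equivariant} if the space marked by it is unimodular. The \textbf{intensity} of an equivariant subset is $\rho(\bs A):=\Prob{\bs o\in\bs A}$.

Three standard facts will be used without further mention (see~\cite{AL,BHK}). First, unimodularity is preserved by adding i.i.d. labels and by applying measurable rules that do not refer to the root. Second, it is preserved by conditioning on an event that does not depend on the root. Third, an equivariant subset has positive intensity if and only if it is nonempty with positive probability.

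The path between two vertices of a tree is denoted by $[x,y]$. The \textbf{branching number} $\br(T)$ is the supremum of the numbers $\lambda\ge1$ such that $\inf_\Pi\sum_{v\in\Pi}\lambda^{-d(o,v)}>0$, where $\Pi$ ranges over the sets of vertices that meet every ray from $o$. Taking spheres for $\Pi$ gives $h(T)\le\gl(T)$. In the other direction, $h(T)\ge t$ whenever there are a vertex $z$, a constant $C$ and a nonzero measure $\mu$ on the rays from $z$ such that
\begin{equation}\label{eq:rays}
\mu(\text{rays through }v)\le Ce^{-t\,d(z,v)}\qquad\text{for all }v.
\end{equation}
By a theorem of Lyons~\cite{Ly}, the critical parameter of Bernoulli bond percolation on $T$ is $1/\br(T)$.

\subsection{Bounding the Degrees}

\begin{lemma}\label{lem:prune}
Let $\bs G$ be an equivariant simple graph with bounded degrees on a unimodular discrete space, and let $D\ge1$ be an integer. There are an equivariant subgraph $\bs H$ with degrees at most $D$ and an equivariant subset $\bs B$ such that
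\begin{enumerate}[(i)]
\item $D\rho(\bs B)\le\E{\deg_{\bs H}(\bs o)}$,
\item every point outside $\bs B$ has fewer than $D$ neighbors in $\bs G$ outside $\bs B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Build $\bs H$ in rounds, starting with no edges. Call an edge of $\bs G$ available if it has not been added and both of its ends have current degree less than $D$. In each round, give new i.i.d. uniform labels to the available edges. Add each available edge whose label is smaller than those of the available edges adjacent to it. The degrees never exceed $D$. In each round, an available edge is added with probability bounded away from zero. So no edge stays available forever.

Let $\bs B$ be the set of points of degree $D$ in the limit $\bs H$. Then (i) is clear. Every edge of $\bs G$ with both ends outside $\bs B$ belongs to $\bs H$, which gives (ii).
\end{proof}

\subsection{Moving Edges to a Sparse Set of Centers}

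Let $H$ be a simple graph on a discrete space. Assume that a finite set of points $W(x,y)$ is given for every oriented edge $(x,y)$, and that $W(x,y)\cap W(y,x)=\emptyset$.

\begin{definition}\label{def:link}
A \textbf{link} from $z$ to $z'$ is a quadruple $(z,x,y,z')$ in which $(x,y)$ is an oriented edge of $H$, $z\in W(x,y)$ and $z'\in W(y,x)$. Its \textbf{reverse} is $(z',y,x,z)$. A nonempty family of links is \textbf{$\Delta$-rich} if
\begin{enumerate}[(i)]
\item it is closed under reversal,
\item each oriented edge is the middle pair of at most one of its links,
\item every point at which one of its links starts is the start of at least $\Delta$ of its links.
\end{enumerate}
\end{definition}

In the next lemma, the ends of the edges are covered by centers of intensity $1/K$. Moving the edges to these centers multiplies the mean degree by a factor of order $K$.

\begin{lemma}[Sparse Covering]\label{lem:links}
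Let $\bs H$ be an equivariant simple graph with bounded degrees on a unimodular discrete space. Assume that the sets $W(x,y)$ are given by an equivariant rule and that each of them has at least $K\ge1$ points. If $\E{\deg_{\bs H}(\bs o)}>6\Delta/K$, then a $\Delta$-rich family exists with positive probability.
\end{lemma}

\begin{proof}
Give i.i.d. uniform labels in $[0,1]$ to the points, and let $\bs Z$ be the set of points with label at most $1/K$. Given the space and $\bs H$, for each edge $\{x,y\}$, both $W(x,y)$ and $W(y,x)$ meet $\bs Z$ with probability at least $(1-e^{-1})^2>\frac13$. In this case, let $z$ and $z'$ be their points of smallest label, and select the link $(z,x,y,z')$ and its reverse. Let $\ell(z)$ be the number of selected links starting at $z$. By sending unit mass from $x$ to $z$ for each selected link $(z,x,y,z')$, one gets
\begin{equation}\label{eq:meanlinks}
\frac{2\Delta}{K}<\frac13\E{\deg_{\bs H}(\bs o)}\le\E{\ell(\bs o)}\le\E{\deg_{\bs H}(\bs o)}<\infty.
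\end{equation}

Now repeat the following step infinitely many times. Delete simultaneously all remaining points of $\bs Z$ at which fewer than $\Delta$ remaining links start, together with all links that start or end at these points. Since $\ell$ is finite, the links that are never deleted form a $\Delta$-rich family, unless there are none.

Assume that there are none a.s. Call a link \emph{charged} if it is deleted in the same step as its starting point. For every selected link, either it or its reverse is charged. Each point of $\bs Z$ is the start of fewer than $\Delta$ charged links. By mass transport, the expected numbers of charged links that start at $\bs o$ and that end at $\bs o$ are equal. Hence $\E{\ell(\bs o)}\le2\Delta\rho(\bs Z)=2\Delta/K$, which contradicts~\eqref{eq:meanlinks}.
\end{proof}

\subsection{Notes and Bibliographical Comments}

Choosing centers independently and measuring their cost at the root is the way in which lower bounds on dimension are derived from volume growth in~\cite{BHK}. The deletion step is the unimodular form of the classical fact that a finite graph of large mean degree has a subgraph of large minimum degree. Lemma~\ref{lem:prune} is the usual greedy construction of a maximal subgraph.

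\section{A Mass Distribution Principle at the Exponential Scale}\label{sec:mdp}

This section shows that one slowly growing subset of positive intensity controls the growth of the whole space. The only geometric assumption is that, for some constants $C$ and $L>0$,
\begin{equation}\label{eq:lens}
\#(N_n(x)\cap N_n(y))\le Ce^{L(n-d(x,y)/2)}\qquad\text{for all }x,y,n.
\end{equation}
This holds with $L=\log q$ in trees with degrees at most $q+1$. Indeed, every point of the intersection is within distance $n-d(x,y)/2$ of the midpoint of $[x,y]$.

\begin{proposition}[Mass Distribution Principle]\label{prop:mdp}
Let $[\bs X,\bs o]$ be a unimodular discrete space satisfying~\eqref{eq:lens} a.s. Let $t>0$ and let $\bs A$ be an equivariant subset such that, for some constant $C$, almost surely,
\begin{equation}\label{eq:frostman}
\#(\bs A\cap N_n(x))\le Ce^{tn}\qquad\text{for all }x\in\bs A\text{ and }n\ge0.
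\end{equation}
Then $\gu(\bs X)\le\Phi_L(t)$ a.s. on the event $\bs o\in\bs A$.
\end{proposition}

\begin{proof}
Below, $C$ may change from line to line. Fix $n$ and let $U(v):=\#(\bs A\cap N_n(v))$. For $0\le j\le n$, let $U_j(v)$ be the number of ordered pairs $(x,y)$ of points of $\bs A\cap N_n(v)$ such that $\lceil d(x,y)/2\rceil=j$. Then $U(v)^2=\sum_jU_j(v)$. By~\eqref{eq:frostman},
\begin{equation}\label{eq:sup}
U_j(v)\le Ce^{2tj}\,U(v).
\end{equation}
For each pair $(x,y)$ counted in $U_j(v)$, send unit mass from $v$ to $x$. Given $x\in\bs A$, there are at most $Ce^{2tj}$ choices of $y$, and then at most $Ce^{L(n-j)}$ choices of $v$ by~\eqref{eq:lens}. So
\begin{equation}\label{eq:mean}
\E{U_j(\bs o)}\le Ce^{2tj+L(n-j)}.
\end{equation}

Let $E_j$ be the event $0<U(\bs o)^2\le(n+1)U_j(\bs o)$. These events cover the event $U(\bs o)>0$. On $E_j$, \eqref{eq:sup} gives $U(\bs o)\le C(n+1)e^{2tj}$. On the other hand, the Cauchy--Schwarz inequality gives $\E{U(\bs o)1_{E_j}}^2\le(n+1)\E{U_j(\bs o)}$. Together with~\eqref{eq:mean}, this shows that
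\[
\E{U(\bs o)1_{E_j}}\le C(n+1)\exp\Big(\min\big\{2tj,\ tj+\tfrac L2(n-j)\big\}\Big).
\]
If $t\ge L/2$, the second term in the minimum is at most $tn$. If $t<L/2$, the first term increases in $j$, the second decreases, and they are equal at $j=Ln/(2t+L)$. In both cases, the minimum is at most $\Phi_L(t)n$. One more mass transport gives
\[
\E{1_{\{\bs o\in\bs A\}}\#N_n(\bs o)}=\E{U(\bs o)}\le C(n+1)^2e^{\Phi_L(t)n}.
\]
The claim follows from Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\section{Frostman and Billingsley Lemmas for Trees}\label{sec:frostman}

In this section, $[\bs T,\bs o]$ is a unimodular tree with degrees at most $q+1$ and infinitely many ends. The goal is to find a subset that satisfies~\eqref{eq:frostman} for all $t>h(\bs T)$.

\subsection{Vertices with Two Large Branches}

For adjacent vertices $x$ and $y$, let $S_m(x,y)$ be the set of vertices $v$ such that $d(x,v)=m$ and $y\in[x,v]$. Let $\bs Y_M$ be the set of vertices $x$ that have at least two neighbors $y$ satisfying $\#S_m(x,y)\ge m^4$ for all $m\ge M$. These equivariant subsets increase with $M$. The \textbf{spine} of a tree is the union of its bi-infinite simple paths.

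\begin{lemma}\label{lem:branches}
Almost surely, $h(\bs T)>0$ and $\bigcup_M\bs Y_M$ contains the spine.
\end{lemma}

\begin{proof}
The spine is a subtree without leaves, and it has a vertex of degree at least $3$. In this proof, degrees and neighbors refer to the spine. There is no ray in the spine all of whose vertices have degree $2$. Otherwise, if each vertex of the spine splits a unit mass among the nearest vertices of degree at least $3$, some vertex receives infinite mass.

Let $(X_i)_{i\ge0}$ be the non-backtracking random walk on the spine. Start it from the finite measure obtained by restricting to the event that $\bs o$ is in the spine, letting $X_0:=\bs o$, and summing over the neighbors $X_1$ of $\bs o$. The transition matrix on oriented edges is doubly stochastic. So the mass transport principle implies that $[\bs T,X_i,X_{i+1}]$ is a stationary sequence. By Birkhoff's theorem, the averages of $\xi_i:=\log(\deg(X_i)-1)\ge0$ converge, and all the $\xi_i$ vanish a.e. on the event that the limit is zero. By the first paragraph, the limit is positive a.e.

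Hence, almost surely, the following holds for every oriented edge $(x,y)$ of the spine. There are $c>0$ and $m_0$ such that the walk started with $(x,y)$ satisfies, with probability at least $\frac12$,
\[
\xi_1+\cdots+\xi_{m-1}\ge cm\qquad\text{for all }m\ge m_0.
\]
The probability of following a given path up to time $m$ is $e^{-(\xi_1+\cdots+\xi_{m-1})}$. So the law of the walk, restricted to this event, gives mass at most $e^{-cm}$ to the rays through any vertex of $S_m(x,y)$, for $m\ge m_0$. It follows that $\#S_m(x,y)\ge\frac12e^{cm}$ for $m\geq m_0$, and that $h(\bs T)\ge c$ by~\eqref{eq:rays}. Since each vertex of the spine has at least two neighbors in it, the claim is proved.
\end{proof}

\subsection{Joining Links}

Let $n,m\ge1$ and $D\ge2$ be integers. For vertices $x,y$ at distance $n$, let
\begin{equation}\label{eq:W}
W(x,y):=\{z:\ d(z,x)=m,\ d(z,y)=m+n\}.
\end{equation}
With this choice, the four points of a link lie in order on a path of length $n+2m$. The following lemma is deterministic.

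\begin{lemma}\label{lem:cantor}
Let $A$ be a subset of a locally finite tree $T$. Let $H$ be a simple graph on $A$, with degrees at most $D$, whose edges join vertices at distance $n$. If there is a $2D$-rich family of links, then both $h(T)$ and $\gl(A)$ are at least $(\log D)/(n+2m)$.
\end{lemma}

\begin{proof}
Only links of the family are used. Let $z_\emptyset$ be the start of a link. For every finite word $w$ on the alphabet $\{1,\ldots,D\}$, choose recursively $D$ distinct links
\[
(z_w,x_{wi},y_{wi},z_{wi}),\qquad i=1,\ldots,D,
\]
such that $x_{wi}\ne y_w$ if $w$ is nonempty. This is possible because at least $2D$ links start at $z_w$, and at most $D$ of them have $y_w$ as second entry.

For nonempty $w$, let $T_w:=\{v:y_w\in[x_w,v]\}$. This subtree contains $z_w$ and is joined to the rest of $T$ by a single edge, which is incident to $y_w$.

The vertices $y_{w1},\ldots,y_{wD}$ are at distance $n+m$ from $z_w$. They are distinct, since $z_w$ and $y_{wi}$ determine $x_{wi}$, and hence the link. Also, $T_{wi}=\{v:y_{wi}\in[z_w,v]\}$. So $T_{w1},\ldots,T_{wD}$ are disjoint and do not contain $z_w$.

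Next, let $w$ be nonempty and $v\in T_{wi}$. The vertex of $[z_w,v]$ at distance $m$ from $z_w$ is $x_{wi}$. Since $d(z_w,y_w)=m$ and $y_w\neq x_{wi}$, this path avoids $y_w$. Therefore $T_{wi}\subseteq T_w\setminus\{y_w\}$.

It follows that the $D^j$ subtrees indexed by the words of length $j$ are disjoint. The corresponding vertices $y_w$ belong to $A$ and are within distance $j(n+2m)$ of $z_\emptyset$. This proves the bound on $\gl(A)$.

Finally, choose an infinite word with i.i.d. uniform letters. The vertices $y_w$, for the prefixes $w$ of this word, lie on a ray from $z_\emptyset$. Fix a vertex $v$ and let $j:=\lfloor d(z_\emptyset,v)/(n+2m)\rfloor$. If $j\ge1$ and the ray passes through $v$, then $v\in T_w$ for the prefix $w$ of length $j$, and this determines $w$. So the ray passes through $v$ with probability at most $D^{-j}$. The bound on $h(T)$ follows from~\eqref{eq:rays}.
\end{proof}

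\subsection{The Frostman Lemma and its Consequences}

\begin{proposition}[Frostman Lemma for Trees]\label{prop:frostman}
Let $s\ge0$ and $M$ be constants. Let $\bs A_0\subseteq\bs Y_M$ be an equivariant subset with positive intensity such that
\[
\min\{h(\bs T),\gl(\bs A_0)\}\le s\qquad\text{a.s.}
\]
Then there is an equivariant subset $\bs A\subseteq\bs A_0$ with positive intensity which satisfies~\eqref{eq:frostman} for every $t>s$, with a constant depending on $t$.
\end{proposition}

\begin{proof}
For $n\ge M^2$, let $m:=\lceil\sqrt n\rceil$ and $D_n:=\lfloor e^{s(n+2m)}\rfloor+1$. Apply Lemma~\ref{lem:prune}, with $D=D_n$, to the graph that joins the points of $\bs A_0$ at distance $n$. Use independent labels for different $n$, and denote the results by $\bs H_n$ and $\bs B_n$.

If $(x,y)$ is an edge of $\bs H_n$, then at least one of the two neighbors of $x$ in the definition of $\bs Y_M$ is not on $[x,y]$. So the set~\eqref{eq:W} has at least $m^4\ge n^2$ points. Since $(\log D_n)/(n+2m)>s$, Lemma~\ref{lem:cantor} and the assumption imply that, almost surely, there is no $2D_n$-rich family. Hence Lemma~\ref{lem:links} gives
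\[
\rho(\bs B_n)\le\frac1{D_n}\E{\deg_{\bs H_n}(\bs o)}\le\frac{12}{n^2}.
\]
So $\bs A:=\bs A_0\setminus\bigcup_{n\ge n_0}\bs B_n$ has positive intensity if $n_0$ is large enough. For $x\in\bs A$ and $n\ge n_0$, fewer than $D_n$ points of $\bs A$ are at distance $n$ from $x$. Since $D_n=e^{sn+O(\sqrt n)}$ and the degrees of $\bs T$ are bounded, \eqref{eq:frostman} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemma~\ref{lem:branches}, only the last inequality remains to be proved. Assume that it fails with positive probability. By continuity of $\Phi_L$, there are constants $0<s<t$ such that $h(\bs T)\le s$ and $\gu(\bs T)>\Phi_L(t)$ with positive probability. Condition on this event. By Lemma~\ref{lem:branches}, $\bs Y_M$ has positive intensity for some $M$. Apply Proposition~\ref{prop:frostman} to $\bs A_0=\bs Y_M$, and then apply Proposition~\ref{prop:mdp}. One gets $\gu(\bs T)\le\Phi_L(t)$ with positive probability, which is a contradiction.
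\end{proof}

Part (i) of Theorem~\ref{thm:subsets} plays the role of Billingsley's lemma, since it bounds a Hausdorff dimension by the growth of an arbitrary equivariant subset.

\begin{proof}[Proof of Theorem~\ref{thm:subsets}]
(i). If the claim fails, there are constants $0\le s<t$ such that, with positive probability, $\bs A\ne\emptyset$ and $\gl(\bs A)\le s<t<h(\bs T)$. Condition on this event. Let $\bs A_0$ be the set of points of $\bs Y_M$ within distance $M$ of $\bs A$. It has positive intensity for large $M$. Since the degrees are bounded, $\gl(\bs A_0)\le s$. So Proposition~\ref{prop:frostman} gives an equivariant subset $\bs A'$ with positive intensity such that $\gu(\bs A')\le s$.

Perform an independent Bernoulli bond percolation with parameter $e^{-t}$. Given the tree and $\bs A'$, the cluster of a point $x\in\bs A'$ is infinite with positive probability, because $t<h(\bs T)$. On the other hand, this cluster has only finitely many points of $\bs A'$ a.s., because $\sum_{y\in\bs A'}e^{-td(x,y)}<\infty$. Let every vertex whose cluster meets $\bs A'$ split a unit mass equally among the points of $\bs A'$ in this cluster. With positive probability, some vertex receives infinite mass. This contradicts the mass transport principle.

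(ii). By ergodicity, $h(\bs T)$ is a constant $s$. Proposition~\ref{prop:frostman}, applied to $\bs Y_M$ for large $M$, gives an equivariant subset $\bs A'$ with positive intensity such that $\gu(\bs A')\le s$. Condition on $\bs A'\neq\emptyset$. By extremality, this does not change the distribution of $[\bs T,\bs o]$. Let $\bs A$ be the $R$-neighborhood of $\bs A'$. Its intensity tends to $1$ as $R\to\infty$, and $\gu(\bs A)\le s$ since the degrees are bounded. Part (i) gives $\gl(\bs A)\ge s$.
\end{proof}

\subsection{Notes and Bibliographical Comments}

The positivity of $h(\bs T)$ is known (see~\cite{AL,BHK}). The proof given here uses the entropy of the non-backtracking walk, as in~\cite{AHL}.

Theorem~\ref{thm:subsets} is an analogue of the theorem of Bishop and Jones~\cite{BJ}, which identifies the critical exponent of a non-elementary Kleinian group with the dimension of its conical limit set. The nested subtrees of Lemma~\ref{lem:cantor} are modeled on their construction. In a group, one finite configuration can be copied to every point of an orbit. No such copies are available here, and Lemma~\ref{lem:links} takes their place.

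A second moment count through midpoints, related to~\eqref{eq:mean}, is used in~\cite{AFH} to compare a tree with its spine. The existence theorem of~\cite{AFH} is proved by a different method, based on return probabilities and a co-growth formula.

The assumption on the ends cannot be dropped from Corollary~\ref{cor:threshold}. The canopy tree with $q$ offspring has $h=0$ and $\gu=\frac12\log q$.

\section{Examples}\label{sec:examples}

\subsection{Trees of Blocks}

A \textbf{block} is a finite tree $Q$ with degrees at most $q+1$, together with a set $P$ of at least two leaves, called \textbf{ports}. It is assumed that the automorphisms of $(Q,P)$ act transitively on $P$. One port $p$ is designated as the \textbf{entrance}.

Let $(Q_i,P_i,p_i)$ be countably many blocks and let $(\pi_i)$ be a probability distribution. Grow a random tree $\bs F$ from an initial vertex as follows. Choose a block with law $\pi$ and identify its entrance with this vertex. Repeat this independently at each of the other ports of the block, and so on. Let $\bs T_*$ be the union of two independent copies of $\bs F$ whose initial vertices are identified, and call this vertex $o$. Every port has degree $2$ in $\bs T_*$.

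\begin{lemma}\label{lem:unimodular}
Assume $\sum_i\pi_i\#Q_i/\#P_i<\infty$. Then there is a unimodular tree which has all almost sure properties of $\bs T_*$ that do not depend on the root.
\end{lemma}

\begin{proof}
Let $\bs T_i$ be $Q_i$ with independent copies of $\bs F$ attached to all of its ports. Then $[\bs T_*,o]$ is the mixture of the $[\bs T_i,p_i]$ with weights $\pi_i$. Let $c(v):=\frac12$ if $v$ is a port, and $c(v):=1$ otherwise. Define the finite measure
\[
\mu:=\sum_i\frac{\pi_i}{\#P_i}\sum_{v\in Q_i}c(v)\,\Prob{[\bs T_i,v]\in\cdot}.
\]
The contribution of the ports to $\mu$ is half the law of $[\bs T_*,o]$, under which the two sides of the root are exchangeable. So the edges that leave $Q_i$ at a port contribute as much as the edges that enter it from a port. Therefore, for every invariant $f\ge0$,
\[
\int\sum_{v\sim o}f(T,o,v)\,d\mu=\sum_i\frac{\pi_i}{\#P_i}\sum_{(u,v)}\E{f(\bs T_i,u,v)},
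\]
where the last sum is over the oriented edges of $Q_i$. The right side does not change if $u$ and $v$ are swapped. So the normalization of $\mu$ satisfies the mass transport principle for transports between neighbors. This implies unimodularity, by Proposition~2.2 of~\cite{AL}.
\end{proof}

Now fix $0<\alpha<L/2$, where $L=\log q$. For a block of type $i$, let
\[
f_i:=\sum_{p\in P_i\setminus\{p_i\}}e^{-\alpha d(p_i,p)}.
\]
Let $Q_1,Q_2,\ldots$ be blocks such that
\begin{equation}\label{eq:blocks}
f_a\le a\qquad\text{and}\qquad\#Q_a/\#P_a=O(a).
\end{equation}
Add two \textbf{small blocks} to this list, in which all leaves are ports. The first is a single edge, for which $f=e^{-\alpha}<1$. The second is the star with $q+1$ leaves, for which $f=qe^{-2\alpha}>1$. Let $\pi_a:=\epsilon a^{-3}$ for $a\ge1$. Both $\sum_{a\ge1}\pi_a$ and $\sum_{a\ge1}\pi_af_a$ are $O(\epsilon)$. So, for small $\epsilon>0$, the remaining mass can be divided between the two small blocks in such a way that
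\begin{equation}\label{eq:tuning}
\sum_i\pi_if_i=1\qquad\text{and}\qquad\sum_{i\text{ small}}\pi_if_i>e^{-\alpha}.
\end{equation}
Lemma~\ref{lem:unimodular} applies to this choice. Let $v_a(r)$ be the number of vertices of $Q_a$ within distance $r$ of its entrance, and let
\[
V(n):=\sup_{a\ge1}\ \max_{0\le r\le n}e^{\alpha(n-r)}v_a(r).
\]

\begin{lemma}\label{lem:blocks}
In the above setting, $\bs T_*$ has the following properties a.s.
\begin{enumerate}[(i)]
\item $h(\bs T_*)=\alpha$. In particular, $\bs T_*$ has infinitely many ends.
\item For all large $a$, some copy of $Q_a$ has its entrance within distance $3\sqrt a$ of $o$.
\item For all large $n$, one has $\#N_n(o)\le n^3V(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, assume that $\bs F$ has some property with positive probability. Then, almost surely, the copy of $\bs F$ that grows from some port has this property. Indeed, the probability $r<1$ that there is no such port satisfies $r\le\E{r^N}$, where $N$ is the number of new ports in the first block. Since $N\ge1$ a.s. and $N\ge2$ with positive probability, one gets $r=0$.

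(i). In percolation on $\bs F$ with parameter $e^{-t}$, the ports connected to the initial vertex form a Galton--Watson process. By~\eqref{eq:tuning}, its mean is less than $1$ if $t>\alpha$, and is larger than $1$ (possibly infinite) if $0<t<\alpha$. Since the blocks are finite, the cluster is infinite exactly when this process survives. So $h(\bs T_*)\le\alpha$ a.s. Also, for each $t<\alpha$, one has $h(\bs F)\ge t$ with positive probability. By the first paragraph, $h(\bs T_*)\ge t$ a.s.

(ii). Consider the ports of $\bs F$ that are reached through small blocks only. They form a Galton--Watson process with bounded offspring. Its mean is at least $e^\alpha\sum_{i\text{ small}}\pi_if_i>1$. So there is $\lambda>1$ such that, with positive probability, generation $j$ has at least $\lambda^j$ members for all large $j$. These members are within distance $2j$ of the initial vertex. Given the generations up to $j$, the blocks attached to them are i.i.d. For $j=\lceil\sqrt a\rceil$, the probability that generation $j$ has at least $\lambda^j$ members and none of them receives $Q_a$ is at most $\exp(-\epsilon a^{-3}\lambda^{\sqrt a})$. This is summable in $a$. The claim follows from the Borel--Cantelli lemma and the first paragraph.

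(iii). Let $u_m$ be the expected number of ports of $\bs F$ at distance $m$ from the initial vertex. Then $u_0=1$ and $u_m=\sum_{j=1}^mc_ju_{m-j}$, where $c_j$ is the expected number of ports of the first block at distance $j$. By~\eqref{eq:tuning}, $\sum_jc_je^{-\alpha j}=1$. So $u_m\le e^{\alpha m}$ by induction. The small blocks have at most $q+2$ vertices, and $V(n)\ge e^{\alpha n}$. By summing over the entrances of the blocks, one gets
\[
\E{\#N_n(o)}\le2(q+2)(n+1)V(n).
\]
Markov's inequality and the Borel--Cantelli lemma complete the proof.
\end{proof}

\subsection{Trees Without Leaves}

Let $R_a$ be the complete $q$-ary tree of depth $a$. The blocks below consist of $R_a$ with a long path attached to each leaf. A ball that enters such a block crosses one of these paths before it fills $R_a$, whereas a ray has to cross two of them. This is the source of the gap between growth and branching number.

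\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
If $\alpha\ge L/2$, then $\alpha=\beta=\gamma$. Take the unimodular Galton--Watson tree~\cite{AL} in which the non-root vertices have $1$ or $q$ offspring, with mean $e^\alpha$. Its branching number is $e^\alpha$ by~\cite{Ly}, and part (i) gives the claim.

Now assume $\alpha<L/2$, so that $\gamma<L/2$. Let $J:=\{2^{4^i}:i\ge0\}$. Let $\theta_a:=\gamma$ if $a\in J$, and $\theta_a:=\beta$ otherwise. Let $Q_a$ be $R_a$ with a path of length
\[
\ell_a:=\lceil aL/\theta_a\rceil-2a\ge1
\]
attached to each leaf. The ports are the $q^a$ free ends of these paths. Then $\bs T_*$ has no leaves, and $\#Q_a/\#P_a\le\ell_a+2=O(a)$.

Since $L/\theta_a\ge L/\Phi_L(\alpha)=1+L/(2\alpha)$, one has $2\alpha(\ell_a+a)\ge aL$. The ports other than the entrance are at distances $2(\ell_a+j)$ from it, where $1\le j\le a$, and at most $q^j$ of them correspond to a given $j$. Since $qe^{-2\alpha}>1$, one gets
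\[
f_a\le\sum_{j=1}^aq^je^{-2\alpha(\ell_a+j)}\le a\,q^ae^{-2\alpha(\ell_a+a)}\le a.
\]
So~\eqref{eq:blocks} holds, and $h(\bs T_*)=\alpha$ by Lemma~\ref{lem:blocks}(i).

\emph{Lower bounds.} All vertices of $R_a$ are within distance $\lceil aL/\theta_a\rceil$ of the entrance. By Lemma~\ref{lem:blocks}(ii), for large $a$, the ball of radius $\lceil aL/\theta_a\rceil+3\sqrt a$ centered at $o$ has at least $e^{aL}$ vertices. Since $\theta_a\ge\beta$ for all $a$, this gives $\gl(\bs T_*)\ge\beta$. By taking $a\in J$, one gets $\gu(\bs T_*)\ge\gamma$.

\emph{Upper bounds.} A simple path in $Q_a$ of length $s>\ell_a$ from the entrance climbs $j\le a$ levels of $R_a$ and then descends $s-\ell_a-j$ steps. Given $s$ and $j$, there are at most $q^{\min\{j,\,s-\ell_a-j\}}$ such paths. Therefore,
\begin{equation}\label{eq:spider}
v_a(r)\le(r+1)^2q^{\min\{a,\,(r-\ell_a)^+/2\}}.
\end{equation}
The exponent is at most $ar/(\ell_a+2a)$, as one sees by comparing the two sides at $r=\ell_a$ and at $r=\ell_a+2a$. Hence $v_a(r)\le(r+1)^2e^{\theta_ar}$. It follows that $V(n)\le(n+1)^2e^{\gamma n}$, and Lemma~\ref{lem:blocks}(iii) gives $\gu(\bs T_*)\le\gamma$.

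Finally, let $n$ be the square of a large element of $J$. Every $a\in J$ satisfies either $a\le\sqrt n$ or $a\ge n^2$. In the second case, $\ell_a\ge a(L/\gamma-2)\ge n$. So~\eqref{eq:spider} gives $v_a(r)\le(n+1)^2q^{\sqrt n}$ for all $a\in J$ and $r\le n$. The other blocks have $\theta_a=\beta\ge\alpha$. Thus $V(n)\le(n+1)^2q^{\sqrt n}e^{\beta n}$ for these values of $n$, and so $\gl(\bs T_*)\le\beta$.

Lemma~\ref{lem:unimodular} now provides the desired unimodular tree.
\end{proof}

\subsection{The Effect of Finite Decorations}

It is proved in~\cite{AFH} that a unimodular tree whose upper growth exceeds $\sqrt q$ grows at the same rate as its spine. This also fails below the threshold.

\begin{proposition}\label{prop:decor}
There is a unimodular tree with degrees at most $q+1$ and infinitely many ends such that, almost surely, its spine has growth rate $L/4$, while $\gl(\bs T)=L/4$ and $\gu(\bs T)=L/3$.
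\end{proposition}

\begin{proof}
Let $\alpha:=L/4$. Let $Q_a$ be $R_a$ with every edge replaced by a path of length $2$, the ports being the leaves. Then $f_a\le\sum_{j=1}^aq^je^{-4\alpha j}=a$, and~\eqref{eq:blocks} holds. By counting paths as above, $v_a(r)\le(r+1)^2q^{1+r/4}$. So Lemma~\ref{lem:blocks} shows that the resulting tree has $h=\gl=\gu=L/4$.

Now, for every $a\in J$, join the top vertex of $Q_a$ by an edge to the top vertex of a new copy of $R_a$, whose leaves are not ports. The numbers $f_a$ do not change and~\eqref{eq:blocks} still holds. So the same $\pi$ can be used, and the previous tree is the spine of the new one.

The new vertices of depth $j\le a$ are at distance $2a+1+j\ge3j$ from the entrance. So they add at most $2q^{\min\{a,r/3\}}$ to $v_a(r)$, and they add nothing if $r\le2a$. Lemma~\ref{lem:blocks}(iii) gives $\gu\le L/3$. By taking for $n$ the squares of the elements of $J$, it also gives $\gl\le L/4$. Finally, for $a\in J$, at least $q^a$ vertices are within distance $3a+1$ of the entrance. So $\gu\ge L/3$ by Lemma~\ref{lem:blocks}(ii). The claim follows from Lemma~\ref{lem:unimodular}.
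\end{proof}

\subsection{Notes and Bibliographical Comments}

Fast and slow regions at widely separated scales already occur in the one-ended example of~\cite{Ti} and in the generalized canopy tree of~\cite{BHK}. A closer relative is due to Dal'Bo, Peign\'e, Picaud and Sambusetti~\cite{DPPS09,DPPS19}. They use cusps of oscillating profile to build negatively curved manifolds of finite volume whose universal covers grow faster than the orbits of the fundamental group, and may fail to have a growth rate. The blocks above play the role of these cusps.

\section{Negatively Curved Manifolds}\label{sec:manifolds}

\subsection{Nets and Gromov Products}

A random pointed Riemannian manifold is \textbf{unimodular} if it satisfies the mass transport principle with sums replaced by volume integrals~\cite{AB}. Let $[\bs M,\bs o]$ be as in Theorem~\ref{thm:manifold}, and let $L:=kb$. By the comparison theorems of G\"unther and Bishop, a ball $B(x,r)$ with $r\ge\frac12$ has volume between $ce^{kr}$ and $Ce^{Lr}$. Here and below, $c$ and $C$ are positive constants that depend only on $k$ and $b$. In particular, $\gl(\bs M)\ge k$.

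Take a sequence of independent Poisson processes of unit intensity on $\bs M$. At step $i$, accept the points of the $i$-th process that are at distance at least $1$ from its other points and from all points accepted earlier. The set $\bs X$ of accepted points is $1$-separated, and every point of $\bs M$ is within distance $1$ of it a.s. So $\bs X$ has the same lower and upper growth rates as $\bs M$, and a ball of radius $r$ contains at most $Ce^{Lr}$ of its points.

Move the root to each $x\in\bs X\cap B(\bs o,2)$ with weight $1/\vol\,B(x,2)$, and normalize the resulting measure. This gives a unimodular discrete space. Indeed, a transport from $x$ to $y$ can be spread uniformly over $B(x,2)\times B(y,2)$, and the mass transport principle of $\bs M$ applies. This change of root preserves the null events that do not depend on the root.

Let $(x|y)_w:=\frac12(d(w,x)+d(w,y)-d(x,y))$, and let $[x,y]$ be the geodesic from $x$ to $y$. Since the curvature is at most $-1$, there is a universal constant $\delta$ with the following properties (see Chapter~III.H of~\cite{BH}).
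\begin{enumerate}[(a)]
\item $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$.
\item $d(w,[x,y])\le(x|y)_w+\delta$.
\item For $r\le(x|y)_w$, the points of $[w,x]$ and $[w,y]$ at distance $r$ from $w$ are within distance $\delta$ of each other.
\end{enumerate}
Two consequences of (a) are needed. First, let $p$ be the midpoint of $[x,y]$. For every $v$, one of $(x|v)_p$ and $(y|v)_p$ is at most $\delta$. So $N_n(x)\cap N_n(y)$ is within distance $n-d(x,y)/2+2\delta$ of $p$. Hence $\bs X$ satisfies~\eqref{eq:lens}.

Second, let $z_0,\ldots,z_j$ be points such that $(z_{i-1}|z_{i+1})_{z_i}\le r$ and $d(z_{i-1},z_i)>2r+4\delta$ for all $i$. Then
\begin{equation}\label{eq:chain}
(z_0|z_j)_{z_i}\le r+2\delta\qquad\text{for all }i.
\end{equation}
Indeed, for $0<i<j$, induction on $i$ and (a) give $(z_0|z_{i-1})_{z_i}>r+3\delta$ and $(z_0|z_{i+1})_{z_i}\le r+\delta$. By symmetry, $(z_j|z_{i+1})_{z_i}>r+3\delta$. One more use of (a) gives~\eqref{eq:chain}.

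\subsection{The Growth Inequality}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
Assume that the last inequality fails with positive probability. After conditioning, there are constants $0<s<t$ such that $\gl(\bs X)\le s$ and $\gu(\bs X)>\Phi_L(t)$ a.s.

Let $n$ be large, $m:=\lceil\sqrt n\rceil$ and $D:=\lceil e^{tn}\rceil$. Apply Lemma~\ref{lem:prune} to the graph that joins $x,y\in\bs X$ when $n-1<d(x,y)\le n$. Denote the results by $\bs H_n$ and $\bs B_n$. It is enough to prove that, for all large $n$,
\begin{equation}\label{eq:goal}
\rho(\bs B_n)\le6(n+1)/n^4.
\end{equation}
Indeed, $\bs X\setminus\bigcup_{n\ge n_0}\bs B_n$ then has positive intensity for large $n_0$ and satisfies~\eqref{eq:frostman}. This contradicts Proposition~\ref{prop:mdp}.

For an oriented edge $(x,y)$ of $\bs H_n$, let
\[
W(x,y):=\{z\in\bs X:\ d(x,z)\le m,\ (z|y)_x\le2\}.
\]
This set is disjoint from $W(y,x)$. Consider the points $u\in B(x,m-1)$ such that the angle at $x$ between $u$ and $y$ is at least $\pi/2$. By comparison with hyperbolic space, they fill a volume of at least $ce^{km}$, and they satisfy $\cosh d(u,y)\ge\cosh d(u,x)\cosh d(x,y)$. The latter implies $(u|y)_x\le\log2$. So each of them is within distance $1$ of $W(x,y)$. Hence $\#W(x,y)\ge n^4$ for large $n$.

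If~\eqref{eq:goal} fails, then Lemma~\ref{lem:links} gives an $(n+1)D$-rich family of links with positive probability. Fix such a family. The two ends of each link are at a distance between $n-1-2m$ and $n+2m$.

Let $(z,x,y,z')$ be a link. Since $(y|z')_x\ge n-1-m$ and $(z|y)_x\le2$, property (a) gives $(z|z')_x\le2+\delta$. By (b), $x$ is within distance $2+2\delta$ of the initial segment of length $2m$ of $[z,z']$. Say that a link from $z$ to $z''$ \emph{conflicts} with this link if $(z'|z'')_z>2m$. By (c), the second entry of a conflicting link is within distance $2+3\delta$ of the same segment. There are at most $Cm$ such points of $\bs X$, and each is the second entry of at most $D$ links. So at most $CmD\le nD$ links conflict with a given one.

Thus every link can be followed by at least $D$ links that do not conflict with its reverse. From a fixed starting point $z_0$, one obtains at least $D^j$ sequences of $j$ consecutive links whose ends $z_0,\ldots,z_j$ satisfy $(z_{i-1}|z_{i+1})_{z_i}\le2m$. By~\eqref{eq:chain} and (b), each $z_i$ is within distance $3m$ of $[z_0,z_j]$. Therefore, given $z_j$ and $z_{i-1}$, there are at most $Cne^{3Lm}$ choices of $z_i$. Given $z_{i-1}$ and $z_i$, there are at most $Ce^{2Lm}$ choices of the link between them. So at most $e^{Cmj}$ of the sequences end at the same point, and
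\[
\#N_{j(n+2m)}(z_0)\ge\big(De^{-Cm}\big)^j\qquad\text{for all }j.
\]
Hence $\gl(\bs X)\ge(tn-Cm)/(n+2m)$, which is larger than $s$ for large $n$. This contradiction proves~\eqref{eq:goal}.

Finally, if $b\le2$, then $\gl(\bs M)\ge k\ge L/2$, and so $\Phi_L(\gl(\bs M))=\gl(\bs M)$.
\end{proof}

\subsection{Notes and Bibliographical Comments}

The universal cover of a manifold of finite volume, pointed above a uniform point, is unimodular. For these covers, the equality of the volume growth and the critical exponent under quarter-pinching is due to~\cite{DPPS09}. Theorem~\ref{thm:manifold} needs no group action. The rerooting of the net is the usual Palm construction (see~\cite{Kh}), and~\eqref{eq:chain} is a standard property of hyperbolic spaces.

\section{Problems}\label{sec:problems}

Since $\Phi_L(t)$ tends to $2t$ as $L\to\infty$, Theorem~\ref{thm:main} suggests the following.

\begin{problem}
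Does $\gu(\bs T)\le2h(\bs T)$ hold for every locally finite unimodular tree with infinitely many ends?
\end{problem}

The extremal trees of Section~\ref{sec:examples} contain long paths along which there is no growth. Such regions do not exist under a negative upper bound on the curvature, so Theorem~\ref{thm:manifold} may not be sharp for $b>2$.

\begin{problem}
For $b>2$, which pairs $(\gl(\bs M),\gu(\bs M))$ occur in the setting of Theorem~\ref{thm:manifold}?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AB} M.~Ab\'ert and I.~Biringer. Unimodular measures on the space of all Riemannian manifolds. \emph{Geom. Topol.} 26, 2022.

\bibitem{AFH} M.~Ab\'ert, M.~Fraczyk and B.~Hayes. Growth dichotomy for unimodular random rooted trees. arXiv:2312.04611.

\bibitem{AL} D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12, 2007.

\bibitem{AHL} N.~Alon, S.~Hoory and N.~Linial. The Moore bound for irregular graphs. \emph{Graphs Combin.} 18, 2002.

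\bibitem{BHK} F.~Baccelli, M.-O.~Haji-Mirsadeghi and A.~Khezeli. Unimodular Hausdorff and Minkowski dimensions. arXiv:1807.02980.

\bibitem{BJ} C.~J.~Bishop and P.~W.~Jones. Hausdorff dimension and Kleinian groups. \emph{Acta Math.} 179, 1997.

\bibitem{BH} M.~R.~Bridson and A.~Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.

\bibitem{DPPS09} F.~Dal'Bo, M.~Peign\'e, J.-C.~Picaud and A.~Sambusetti. On the growth of nonuniform lattices in pinched negatively curved manifolds. \emph{J. Reine Angew. Math.} 627, 2009.

\bibitem{DPPS19} F.~Dal'Bo, M.~Peign\'e, J.-C.~Picaud and A.~Sambusetti. Asymptotic geometry of negatively curved manifolds of finite volume. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52, 2019.

\bibitem{Kh} A.~Khezeli. Unimodular random measured metric spaces and Palm theory on them. Preprint, 2023.

\bibitem{Ly} R.~Lyons. Random walks and percolation on trees. \emph{Ann. Probab.} 18, 1990.

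\bibitem{MT} P.~Mester and \'A.~Tim\'ar. A unimodular random graph with large upper growth and no growth. arXiv:2411.18465.

\bibitem{Ti} \'A.~Tim\'ar. A stationary random graph of no growth rate. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50, 2014.

\end{thebibliography}
\end{document}
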